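\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newcommand{\Cox}{\hfill$\Box$\medskip}

\begin{document}
\title{The second layer Hamiltonian and a short proof of\\
the goodness of Gibbsianness\\ for transforms of Gibbs measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of K\"ulske and Opoku
that uniform conditional Dobrushin uniqueness makes a site-wise transform of
a Gibbs measure Gibbsian, with a continuity estimate in the posterior metric.
The proof rests on one finite-volume identity, which expresses the
transformed Hamiltonian as the logarithm of a posterior mean of
$e^{H_\Lambda}$. It covers every initial Gibbs measure, needs no density for
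the transition kernel, and improves the constant by a factor $8$.

The formula for the Dobrushin matrix printed in the original statement has
too small an exponent, and with it the statement is false. We give
counterexamples and the corrected formula, and prove the theorem for every
matrix that does bound the conditional Dobrushin coefficients.
\end{abstract}

\section{Introduction}

A Gibbs measure that is observed through site-wise independent noise need not
remain Gibbsian. The obstruction is a phase transition of the original spins
(the first layer) conditioned on the observed ones (the second layer); see
\cite{EFS} for renormalization maps and \cite{EFHR} for stochastic time
evolutions. When the conditioned system stays in a uniqueness regime, one
expects the Gibbs property to survive. For discrete spins and short times
this was established in \cite{EFHR,LR}.

K\"ulske and Opoku \cite{KO} made this principle quantitative for general
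spin spaces. Their main result (Theorem 2.6 in the arXiv version, whose
numbering we follow) assumes Dobrushin's condition for the conditioned first
layer, uniformly in the conditioning. It concludes that the second layer is
Gibbsian, and that its single-site kernels are Lipschitz in the
\emph{posterior metric}, with explicit constants.

Their proof removes a site together with its interactions, and writes the
second layer kernel as a quotient of two expectations in an infinite-volume
Gibbs measure of the remaining ``restricted constrained first layer model''.
The quotient is identified as a conditional probability by two successive
volume limits and martingale convergence. It is then estimated with
Dobrushin's comparison theorem, which is quoted from \cite{Geo}.

Here we write down a Hamiltonian for the second layer instead. With $\sigma$
and $\eta$ denoting the two layers, it is given by
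\begin{equation}\label{idea}
e^{H'_\Lambda(\eta)}=\mathbb E\bigl[e^{H_\Lambda(\sigma)}\,\big|\,\eta\bigr].
\end{equation}
In finite volume this is a one-line cancellation, and the right-hand side
converges uniformly as the volume grows. Consistency, quasilocality and the
DLR equations follow for all $\Lambda$ from this single limit, and the
continuity estimate concerns one expectation of one bounded function. We need
no restricted model, no existence theorem for infinite-volume constrained
measures, no second limit and no martingale. The comparison theorem is used
only for finite-volume kernels, and we include its proof.

The closest precedent for (\ref{idea}) that we know is due to Redig and Wang
\cite[Section 3]{RW}. For finite alphabets on $\mathbb Z$ they write the
single-site kernel as the reciprocal of the posterior mean of
$1/K(\eta_i|\sigma_i)$, where $K$ is the transition kernel. This is a form of
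the harmonic mean identity of Bayesian statistics \cite{NR}. They take $K$
bounded below, and for deterministic maps they return to the restricted
model. Inverting the Boltzmann factor in place of $K$ gives an observable
that is bounded for every kernel. Related representations appear in
\cite{Kue} for disordered systems and in \cite{BV} for factors of Markov
chains.

One point of the original statement has to be corrected. The theorem of
\cite{KO} is phrased with a particular matrix, which enters the proof only as
an upper bound on conditional Dobrushin coefficients. That matrix is not such
a bound, and with it the theorem is false (Proposition \ref{counter}). So we
do not prove the statement with the printed matrix. We prove both of its
assertions for \emph{every} valid bound, including the optimal one and the
printed one with its exponent corrected. This is also the role given to the
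matrix in the later accounts \cite{EKOR,EKO}.

Section 2 contains the statements. Section 3 treats single-site estimates,
and Section 4 proves the main result, Theorem \ref{main}. The
counterexamples, on which the proof does not depend, are in Section 5.

\section{Main Results}

\subsection{Conditional Dobrushin uniqueness for concentrated posterior
measures}

Let $G$ be countable and let $S,S'$ be standard Borel spaces. The letters
$\Lambda,\Delta,U,V,W$ denote finite subsets of $G$, and $i$ stands also for
$\{i\}$. We write $\delta(f)=\sup f-\inf f$, and $\delta_j(f)$ for the
supremum of $|f(\sigma)-f(\tau)|$ over configurations that agree off $j$. A
function is \emph{quasilocal} if it is a uniform limit of bounded measurable
functions of finitely many spins. For probability measures we put
\[
\|\lambda-\bar\lambda\|=\sup_{0\le g\le1}|\lambda(g)-\bar\lambda(g)|,
\quad\text{so that}\quad
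|\lambda(f)-\bar\lambda(f)|\le\delta(f)\,\|\lambda-\bar\lambda\|.
\]

Let $\Phi$ be an interaction on $S^G$, with Hamiltonians
$H_\Lambda=\sum_{A\cap\Lambda\ne\emptyset}\Phi_A$, such that
\begin{equation}\label{triple}
\sup_{i\in G}\sum_{A\ni i}|A|\,\|\Phi_A\|_\infty<\infty .
\end{equation}
Let $K$ be a probability measure on $S\times S'$ with marginals $\alpha$ and
$\alpha'$, and fix disintegrations
\begin{equation}\label{bayes}
K(ds,dy)=\alpha(ds)K(dy|s)=\alpha'(dy)\,\alpha_y(ds).
\end{equation}
The $\alpha_y$ are the \emph{posterior measures}. For $\eta\in(S')^G$ and
$\omega\in S^G$, the first layer conditioned on $\eta$ has the kernels
\[
\gamma^\eta_V(d\sigma_V|\omega)=\frac{1}{Z_V^\eta(\omega)}\,
e^{-H_V(\sigma_V\omega_{V^c})}\prod_{j\in V}\alpha_{\eta_j}(d\sigma_j),
\]
where $Z^\eta_V(\omega)$ normalizes. Kernels act on functions by
$\gamma^\eta_Vf(\omega)=\int f(\sigma_V\omega_{V^c})
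\gamma^\eta_V(d\sigma_V|\omega)$. For $\Lambda\subset V$ the function
$H_V-H_\Lambda$ does not depend on $\sigma_\Lambda$, so Fubini's theorem
gives the usual consistency $\gamma_V^\eta\gamma^\eta_\Lambda=\gamma^\eta_V$.

\begin{defn}\label{cdm}
A nonnegative matrix $\bar C$ is a {\bf conditional Dobrushin matrix} if
\[
\|\gamma_i^\eta(\cdot|\omega)-\gamma_i^\eta(\cdot|\bar\omega)\|\le\bar C_{ij}
\]
for all $\eta$, all $i\ne j$, and all $\omega,\bar\omega$ that agree off $j$.
\end{defn}

An explicit choice comes from the deviation matrix of \cite{KO},
\[
\bar B_{ij}=\sup_{y\in S'}\ \sup_{\omega_{j^c}=\bar\omega_{j^c}}\
\inf_{B\in\mathbb R}\int\alpha_y(ds)\,
\bigl|H_i(s\,\bar\omega_{i^c})-H_i(s\,\omega_{i^c})-B\bigr| .
\]

\begin{prop}\label{dev}
The matrix $e^{\delta_i(H_i)}\bar B_{ij}$ is a conditional Dobrushin matrix.
Hence so is the larger matrix
\begin{equation}\label{correct}
\bar C_{ij}=\exp\Bigl(\sum_{A\ni i}\delta(\Phi_A)\Bigr)\bar B_{ij}.
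\end{equation}
\end{prop}

The prefactor is bounded and does not involve $K$. As in \cite{KO}, a strong
interaction can therefore be compensated by concentrated posterior measures.

\subsection{Two-layer models -- the second layer Hamiltonian}

Let $\mu$ be a Gibbs measure for $\Phi$ with a priori measure $\alpha$. The
two layers have the joint law $\mu(d\sigma)\prod_iK(d\eta_i|\sigma_i)$, with
expectation $\mathbb E$, and $\mu'$ is the law of $\eta$. By the DLR
equations for $\mu$ and (\ref{bayes}), the law of $\eta_V$ given
$\sigma_{V^c}=\omega_{V^c}$ is proportional to
\begin{equation}\label{finite}
Z^\eta_V(\omega)\prod_{j\in V}\alpha'(d\eta_j).
\end{equation}
Its conditional distribution in $\Lambda\subset V$ is the probability kernel
\begin{equation}\label{finitekernel}
\gamma'_{\Lambda,V,\omega}(d\eta_\Lambda|\eta_{\Lambda^c})\ \propto\
Z^\eta_V(\omega)\prod_{j\in\Lambda}\alpha'(d\eta_j).
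\end{equation}
As in \cite[Section 4]{KO}, $\gamma'_\Lambda$ denotes the limit of these
kernels as $V\uparrow G$. Its existence is part of the theorem.

\begin{defn}[\cite{KO}]
The {\bf posterior (pseudo-)metric} on $S'$ is
$d'(y,\bar y)=\|\alpha_y-\alpha_{\bar y}\|$.
\end{defn}

\begin{thm}\label{main}
Let $\bar C$ be a conditional Dobrushin matrix with
$c:=\sup_i\sum_j\bar C_{ij}<1$, and put $\bar D=\sum_{n\ge0}\bar C^n$.
\begin{enumerate}
\item The kernels (\ref{finitekernel}) converge in variational distance,
uniformly in $\eta$ and $\omega$, to
\[
\gamma'_\Lambda(d\eta_\Lambda|\eta_{\Lambda^c})\ \propto\
e^{-H'_\Lambda(\eta)}\prod_{j\in\Lambda}\alpha'(d\eta_j),
\]
where $H'_\Lambda$ is bounded, quasilocal and independent of $\omega$. The
family $\gamma'$ is a specification. For every first layer Gibbs measure
$\mu$, the measure $\mu'$ is Gibbs for $\gamma'$.
\item For all $i$, $\eta$ and $\bar\eta$,
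\begin{equation}\label{goodness}
\|\gamma'_i(\cdot|\eta_{i^c})-\gamma'_i(\cdot|\bar\eta_{i^c})\|
\le\frac18\sum_{j\ne i}Q_{ij}\,d'(\eta_j,\bar\eta_j),
\end{equation}
where
\begin{equation}\label{Q}
Q_{ij}=4e^{2\sum_{A\ni i}\|\Phi_A\|_\infty}
\Bigl(\sum_{k\ne i}\delta_k\Bigl(\sum_{A\supset\{i,k\}}\Phi_A\Bigr)
\bar D_{kj}\Bigr)e^{\sum_{A\ni j}\delta_j(\Phi_A)}.
\end{equation}
\end{enumerate}
\end{thm}

Formula (\ref{Q}) is that of \cite{KO}, where (\ref{goodness}) is stated
without the factor $\frac18$. Two further assumptions made there are not
needed: that $K$ has a positive density with respect to
$\alpha\otimes\alpha'$, and that $\mu$ is a limit of finite-volume measures
with a fixed boundary condition. In particular, deterministic
coarse-grainings are covered directly.

\subsection{The printed exponent -- two Ising examples}

In place of (\ref{correct}), the statement in \cite{KO} uses
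\begin{equation}\label{printed}
C^\circ_{ij}=\exp\Bigl(\sum_{A\supset\{i,j\}}\delta(\Phi_A)\Bigr)\bar B_{ij}.
\end{equation}
This goes back to the inequality
$\delta(u_t)\le\sum_{A\supset\{i,j\}}\delta(\Phi_A)$ in the proof of Theorem
2.2 there, where $u_t$ interpolates between two single-site energies. The
terms with $i\in A$ and $j\notin A$ cancel in $u_1-u_0$, but they do not
cancel in $u_t$. No other argument can close this gap.

\begin{prop}\label{counter}
There are systems with $S=S'=\{-1,1\}$ that satisfy all the assumptions of
\cite[Theorem 2.6]{KO}, including $\sup_i\sum_jC^\circ_{ij}<1$, of each of
the following two kinds.
\begin{enumerate}
\item $G=\mathbb Z^2$, and $\mu'$ is not Gibbs for any quasilocal
specification.
\item $G$ has four sites, and (\ref{goodness}) fails, even without the factor
$\frac18$, when $Q$ is computed from $C^\circ$.
\end{enumerate}
\end{prop}

Whenever $C^\circ$ is a conditional Dobrushin matrix, Theorem \ref{main}
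contains the original statement verbatim.

\section{On single-site estimates and the proof of Proposition \ref{dev}}

For a probability measure $\lambda$ on any measurable space and a bounded
measurable function $u$, let $\lambda^u=e^{-u}\lambda/\lambda(e^{-u})$. We
record how this measure depends on $u$ and on $\lambda$. The interpolation
used for the first bound is standard \cite[Proposition 8.8]{Geo}.

\begin{lem}\label{tilt}
We have
\[
\text{\rm(a)}\quad\|\lambda^u-\lambda^v\|\le\tfrac12\|u-v\|_\infty,
\qquad
\text{\rm(b)}\quad\|\lambda^u-\bar\lambda^u\|\le
e^{\delta(u)}\|\lambda-\bar\lambda\|.
\]
\end{lem}

\noindent\textbf{Proof:} Let $0\le g\le1$ and $u_t=(1-t)u+tv$.
Differentiation in $t$ gives
\begin{equation}\label{cov}
\lambda^u(g)-\lambda^v(g)=\int_0^1\mathrm{Cov}_{\lambda^{u_t}}(g,v-u)\,dt .
\end{equation}
Since $g$ has variance at most $\frac14$, (a) follows by Cauchy--Schwarz. For
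(b), put $\psi=(g-\bar\lambda^u(g))e^{-u}$. Then $\bar\lambda(\psi)=0$, so
\[
\lambda^u(g)-\bar\lambda^u(g)
=\frac{\lambda(\psi)-\bar\lambda(\psi)}{\lambda(e^{-u})}.
\]
The first factor of $\psi$ takes values in an interval of length one
containing $0$. Hence $\delta(\psi)\le\sup e^{-u}$, while
$\lambda(e^{-u})\ge\inf e^{-u}$. \Cox

\noindent\textbf{Proof of Proposition \ref{dev}:} Following \cite{KO}, use
(\ref{cov}) with $\lambda=\alpha_{\eta_i}$, $u=H_i(\cdot\,\omega_{i^c})$ and
$v=H_i(\cdot\,\bar\omega_{i^c})$. Here $\delta(u_t)\le\delta_i(H_i)$, so
$\lambda^{u_t}\le e^{\delta_i(H_i)}\lambda$. For every $B\in\mathbb R$ the
covariance is therefore at most
$\lambda^{u_t}(|v-u-B|)\le e^{\delta_i(H_i)}\lambda(|v-u-B|)$ in absolute
value. \Cox

\section{On the proof of Theorem \ref{main}}

Let $\mathcal L$ be the set of quasilocal functions $f$ on $S^G$ with
$\sum_k\delta_k(f)<\infty$. By (\ref{triple}) it contains $H_\Lambda$, and
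hence $e^{H_\Lambda}$. The rows of $\bar D$ have sums at most $1/(1-c)$, so
\begin{equation}\label{tail}
\sum_{k\in G}\sum_{j\notin U}\delta_k(f)\bar D_{kj}\longrightarrow0
\quad\text{as }U\uparrow G,\qquad f\in\mathcal L .
\end{equation}

The next lemma is a case of Dobrushin's comparison theorem \cite{Dob}. We
prove it by the method of estimates of \cite{Foe} and \cite[Chapter 8]{Geo}.
The usual sweep through the sites is avoided by choosing a minimal estimate,
much as one chooses an optimal coupling in \cite{DS}.

\begin{lem}\label{comp}
For $f\in\mathcal L$ and all $V,W,\eta,\bar\eta,\omega,\bar\omega$,
\[
|\gamma_V^\eta f(\omega)-\gamma_W^{\bar\eta}f(\bar\omega)|
\le\sum_{k,j\in G}\delta_k(f)\,\bar D_{kj}\,b_j,
\]
where $b_j=e^{\delta_j(H_j)}d'(\eta_j,\bar\eta_j)$ for $j\in V\cap W$, and
$b_j=1$ otherwise.
\end{lem}

\noindent\textbf{Proof:} Write $\nu(f)$ and $\bar\nu(f)$ for the two
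expectations. Call $x\in[0,1]^G$ an \emph{estimate} if
\[
|\nu(f)-\bar\nu(f)|\le\sum_kx_k\delta_k(f)\quad\text{for all }f\in\mathcal L.
\]
The estimates form a closed subset of the compact space $[0,1]^G$. It
contains $x\equiv1$, because $\delta(f)\le\sum_k\delta_k(f)$ for quasilocal
$f$. Choose an estimate $x$ minimizing $\sum_kw_kx_k$, for some summable
weights $w_k>0$. We claim that
\begin{equation}\label{sub}
x_k\le b_k+(\bar Cx)_k\quad\text{for all }k .
\end{equation}
This is clear for $k\notin V\cap W$. For $k\in V\cap W$ and $f\in\mathcal L$,
put $g=\gamma_k^\eta f$. This function is quasilocal, as $f$ and $H_k$ are,
and $\delta_k(g)=0$. Definition \ref{cdm} and Lemma \ref{tilt}(b) give
\[
\delta_j(g)\le\delta_j(f)+\bar C_{kj}\delta_k(f)\quad(j\ne k),
\qquad
\|g-\gamma_k^{\bar\eta}f\|_\infty\le b_k\delta_k(f).
\]
In particular $g\in\mathcal L$. By consistency, $\nu(f)=\nu(g)$ and
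$\bar\nu(f)=\bar\nu(\gamma_k^{\bar\eta}f)$, so
\begin{align*}
|\nu(f)-\bar\nu(f)|&\le|\nu(g)-\bar\nu(g)|+b_k\delta_k(f)\\
&\le\sum_{j\ne k}x_j\delta_j(f)+\bigl(b_k+(\bar Cx)_k\bigr)\delta_k(f).
\end{align*}
If (\ref{sub}) failed at $k$, we could thus lower $x_k$ and still have an
estimate, contrary to minimality. Iterating (\ref{sub}) gives
$x_k\le(\bar Db)_k+c^n$ for every $n$, whence $x\le\bar Db$. \Cox

\noindent\textbf{Proof of Theorem \ref{main}:} For $\Lambda\subset V$ put
\[
H'_{\Lambda,V,\omega}(\eta)=\log\gamma_V^\eta(e^{H_\Lambda})(\omega).
\]
This is a measurable function of $\eta_V$, bounded in absolute value by
$\|H_\Lambda\|_\infty$. Since $H_V-H_\Lambda$ does not depend on
$\sigma_\Lambda$ and the posterior measures have mass one,
\begin{equation}\label{key}
Z_V^\eta(\omega)\,e^{H'_{\Lambda,V,\omega}(\eta)}
=\int e^{-(H_V-H_\Lambda)(\sigma_V\omega_{V^c})}
\prod_{j\in V\setminus\Lambda}\alpha_{\eta_j}(d\sigma_j).
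\end{equation}
\emph{The right-hand side does not depend on $\eta_\Lambda$.} It cancels in
the normalization of (\ref{finitekernel}), which leaves
\begin{equation}\label{gibbsform}
\gamma'_{\Lambda,V,\omega}(d\eta_\Lambda|\eta_{\Lambda^c})\ \propto\
e^{-H'_{\Lambda,V,\omega}(\eta)}\prod_{j\in\Lambda}\alpha'(d\eta_j).
\end{equation}

1. Apply Lemma \ref{comp} with $f=e^{H_\Lambda}$, $\bar\eta=\eta$ and
$V,W\supset U$. Then $b_j\le1_{\{j\notin U\}}$. By (\ref{tail}), and because
$f$ is bounded away from zero, $H'_{\Lambda,V,\omega}(\eta)$ converges as
$V\uparrow G$, uniformly in $\eta$ and $\omega$, to a limit
$H'_\Lambda(\eta)$ that does not depend on $\omega$. As a uniform limit of
local functions, $H'_\Lambda$ is bounded and quasilocal. By (\ref{gibbsform})
and Lemma \ref{tilt}(a), the kernels $\gamma'_{\Lambda,V,\omega}$ converge
uniformly in variational distance to the stated $\gamma'_\Lambda$.
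Equivalently, they converge in operator norm on bounded measurable functions,
uniformly in $\omega$.

For fixed $V$ and $\omega$, the kernels (\ref{finitekernel}) come from the
single strictly positive density (\ref{finite}), which describes the law of
$\eta_V$ given $\sigma_{V^c}$. Hence, for $\Lambda\subset\Delta\subset V$ and
every bounded measurable function $\varphi$ of $\eta_V$,
\[
\gamma'_{\Delta,V,\omega}\gamma'_{\Lambda,V,\omega}=\gamma'_{\Delta,V,\omega}
\quad\text{everywhere},\qquad
\mu'(\varphi)=\mathbb E\bigl[\gamma'_{\Lambda,V,\sigma}\varphi(\eta)\bigr].
\]
Letting $V\uparrow G$ gives $\gamma'_\Delta\gamma'_\Lambda=\gamma'_\Delta$,
and $\mu'(\varphi)=\mu'(\gamma'_\Lambda\varphi)$ for all bounded local
$\varphi$. Such functions determine a measure. So $\gamma'$ is a
specification and $\mu'\gamma'_\Lambda=\mu'$.

\medskip
2. Given $\eta_{i^c}$ and $\bar\eta_{i^c}$, complete both with the same value
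$\eta_i=\bar\eta_i=y$. By consistency, we may replace $e^{H_i}$ in the
definitions of both $H'_{i,V,\omega}(\eta)$ and $H'_{i,V,\omega}(\bar\eta)$
by the one function
\[
f(\sigma)=\gamma_i^\eta(e^{H_i})(\sigma)
=\Bigl(\int e^{-H_i(s\,\sigma_{i^c})}\alpha_y(ds)\Bigr)^{-1}.
\]
Put $h=\|H_i\|_\infty$. Then $e^{-h}\le f\le e^h$ and $\delta_i(f)=0$. Also
$\delta_k(\log f)\le\delta_k(H_i)$, so $\delta_k(f)\le e^h\delta_k(H_i)$.
Apply Lemma \ref{comp} with $V=W\uparrow G$. The terms $j\notin V$ disappear
by (\ref{tail}), and the term $j=i$ is zero. Since the logarithm is
$e^h$-Lipschitz on $[e^{-h},\infty)$, we obtain
\[
|H_i'(\eta)-H'_i(\bar\eta)|\le e^{2h}\sum_{k,j\ne i}
\delta_k(H_i)\,\bar D_{kj}\,e^{\delta_j(H_j)}\,d'(\eta_j,\bar\eta_j).
\]
This bound does not depend on $y$. By Lemma \ref{tilt}(a), one half of it
bounds the left-hand side of (\ref{goodness}). It remains to insert
$h\le\sum_{A\ni i}\|\Phi_A\|_\infty$,
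$\delta_j(H_j)\le\sum_{A\ni j}\delta_j(\Phi_A)$ and
$\delta_k(H_i)=\delta_k(\sum_{A\supset\{i,k\}}\Phi_A)$. \Cox

\section{Proof of the results on the printed exponent}

\textbf{Proof of Proposition \ref{counter}:} In both examples a single-site
potential, which $C^\circ$ does not see, undoes the concentration of
$\alpha$. Fix $\beta>0$ and $0<\theta<1$, let $\varepsilon>0$ be small, and
put
\[
\alpha(-1)=\varepsilon,\qquad K(y|s)=\frac{1+\theta sy}{2},\qquad
\kappa=\frac{1+\theta}{1-\theta}.
\]
Then $K$ has a positive density, and $\alpha_y(-1)\le\kappa\varepsilon$ for
$y=\pm1$. In particular $d'(1,-1)\le\kappa\varepsilon$.

On a graph of degree at most four, take
$\Phi_{\{i,j\}}=-\beta\sigma_i\sigma_j$ on the edges and
$\Phi_{\{i\}}=\log\alpha(\sigma_i)$ for $i$ in a set $F\subset G$. All other
terms are zero. Taking for $B$ the value of the energy difference at $s=1$,
we find
\[
C^\circ_{ij}\le4\beta e^{2\beta}\kappa\varepsilon
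\quad\text{for neighbours }i,j,\qquad C^\circ_{ij}=0\quad\text{otherwise}.
\]
Thus $\sup_i\sum_jC^\circ_{ij}=O(\varepsilon)$, which is less than one for
small $\varepsilon$.

\medskip
1. Take $F=G=\mathbb Z^2$. For every $\varepsilon$ the first layer is the
zero-field Ising model. Let $\mu$ be its plus phase, the limit with plus
boundary condition. Then $\mu'$ does not depend on $\varepsilon$. It is
obtained from $\mu$ by flipping the spins independently at rate one for a
time $t$, where $\theta=e^{-2t}$. By \cite[Section 5]{EFHR}, for $\beta$
large and all sufficiently large $t$, this measure has no version of its
conditional probabilities that is continuous in the conditioning. Fix such
$\beta$ and $t$, and then take $\varepsilon$ small.

\medskip
2. Take the path $G=\{1,2,3,4\}$ and $F=\{2,3\}$. We compare the kernels
$\gamma'_1$ for $\eta_2=\eta_3=1$ and the two values $\eta_4=\pm1$. The sites
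$2$ and $4$ are not neighbours, and the sites $1$ and $4$ carry no
single-site potential. So (\ref{Q}), computed from $C^\circ$, gives
\[
Q_{14}=8\beta e^{4\beta}\sum_{n\ge2}\bigl((C^\circ)^n\bigr)_{24}
=O(\varepsilon^2),\qquad Q_{14}\,d'(1,-1)=O(\varepsilon^3).
\]

Under the conditioning, $\sigma$ has weight proportional to
\[
\alpha(\sigma_1)\,
e^{\beta(\sigma_1\sigma_2+\sigma_2\sigma_3+\sigma_3\sigma_4)}\,
K(1|\sigma_2)K(1|\sigma_3)K(\eta_4|\sigma_4)\,\alpha(\sigma_4).
\]
The kernel from $\eta_4$ to $\eta_1$ is therefore a product of five
stochastic $2\times2$ matrices, along
\[
\eta_4\to\sigma_4\to\sigma_3\to\sigma_2\to\sigma_1\to\eta_1 .
\]
In each of the first four steps, the odds of $-1$ against $1$, given the
preceding variable $z$, have the form $ra^{-z}$. Here $a=\kappa$ in the first
step and $a=e^{2\beta}$ in the others. Summing out the later spins changes
the odds by a factor in $[e^{-2\beta},e^{2\beta}]$. Hence $r$ is of exact
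order $\varepsilon$ for $\sigma_4$ and $\sigma_1$, and of exact order $1$ for
$\sigma_3$ and $\sigma_2$. The last matrix is $K(\cdot|\cdot)$, whose rows
are at distance $\theta$. So the distances between the two rows of the five
matrices are of exact orders $\varepsilon,1,1,\varepsilon,1$.

For a stochastic $2\times2$ matrix this distance is the absolute value of the
determinant, so it is multiplicative. The left-hand side of (\ref{goodness})
is thus of exact order $\varepsilon^2$, and it exceeds $Q_{14}\,d'(1,-1)$ for
small $\varepsilon$. \Cox

\noindent\textbf{Remark:} The review \cite{EKOR} states the theorem with a
quadratic deviation in place of $\bar B$, again with a prefactor involving
only the sets $A\supset\{i,j\}$. In the first example that matrix has row
sums $O(\sqrt\varepsilon)$, so its exponent needs correcting as well.

\end{document}
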